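\documentclass[11pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,a4wide,enumitem,hyperref}
\setlist[enumerate,1]{label=\textup{(\arabic*)}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}

\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\spec}{sp}
\DeclareMathOperator{\supp}{supp}
\newcommand{\red}{\mathrm{r}}
\newcommand{\B}{\mathcal B}
\newcommand{\RR}{\mathcal R}
\newcommand{\HH}{\mathcal H}
\newcommand{\Null}{\mathcal N}
\newcommand{\C}{\mathbb C}
\newcommand{\T}{\mathbb T}
\newcommand{\F}{\mathbb F}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Ideals beyond topological freeness]{Ideals in twisted Banach algebra crossed products\\ beyond topological freeness}
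\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bardadyn and Kwa\'sniewski proved that $C_0(X)$ detects ideals in every reduced twisted Banach algebra crossed product by a topologically free action. We replace topological freeness by a condition that is also necessary. For a twisted action with generically amenable stabilisers, the coefficient algebra detects ideals in all reduced Banach algebra crossed products if and only if it does so in the reduced $C^*$-algebra. For an arbitrary twisted action the same equivalence holds for tempered crossed products. These include the reduced $L^p$-operator algebras for $1<p<\infty$, and this range of exponents is optimal. The main theorem allows noncommutative coefficients, and in fact any Fell bundle over a discrete group. We apply it to simplicity and to ideal lattices.
\end{abstract}
\maketitle

\section{Introduction}

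A subalgebra \emph{detects ideals} in a Banach algebra if it has non-zero intersection with every non-zero closed ideal. By the work of Kawamura--Tomiyama \cite{KT} and Archbold--Spielberg \cite{AS}, the coefficient algebra detects ideals in the reduced $C^*$-crossed product by a topologically free action of a discrete group. Bardadyn and Kwa\'sniewski \cite[Corollary 5.8]{BK} showed that this has little to do with Hilbert spaces. For a topologically free twisted action $(\alpha,u)$ on $C_0(X)$, the algebra $C_0(X)$ detects ideals in \emph{every} reduced Banach algebra crossed product. With McKee they extended this to twisted \'etale groupoids \cite{BKM}.

The converse statements in \cite[Theorems 5.9 and 5.12]{BK} either remove the twist or quantify over subgroups. This is unavoidable, because for a fixed twisted action topological freeness is not necessary. Matrix algebras and irrational rotation algebras come from twisted actions of abelian groups on a point, and $C^*$-simple groups give untwisted examples. Beyond topological freeness, Hejazian and Pooya \cite{HP} proved simplicity of reduced $L^p$-crossed products by minimal actions of Powers groups, and Phillips \cite{Phillips} proved simplicity of reduced $L^p$-operator algebras of $C^*$-simple groups. Both results are untwisted, and both rest on Powers' averaging property.

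In this paper we show that the right hypothesis is detection of ideals in the reduced $C^*$-algebra itself. Our main result, Theorem \ref{thm:main}, holds for every Fell bundle $\B$ over a discrete group, and so for every twisted action on any $C^*$-algebra $A$. Suppose first that the stabilisers are \emph{generically amenable}. This is automatic if the group is amenable, and it holds for all amenable and all topologically free actions on spaces. Then
\begin{quote}
\emph{$A$ detects ideals in every reduced Banach algebra crossed product if and only if it detects ideals in $C^*_{\red}(\B)$.}
\end{quote}
For arbitrary stabilisers the same statement holds for the crossed products that we call \emph{tempered}. Among them are the algebras $F^P_{\red}(\alpha,u)$ of \cite{BK} for all non-empty sets $P$ of exponents bounded away from $1$ and $\infty$. For every other $P$ the conclusion fails (Remark \ref{rem:sharp}). The theorem is quantitative: every tempered representation $\psi$ that is injective on $A$ satisfies $\|b(t)\|\leq\|\psi(b)\|$ for all Fourier coefficients $b(t)$. It follows that simplicity passes from the $C^*$-algebra to all tempered reduced crossed products (Theorem \ref{thm:simple}). For amenable actions, separation of ideals passes to $F^P_{\red}(\alpha,u)$ for all $P$ (Theorem \ref{thm:lattice}).

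We also obtain a converse for each single exponent (Theorem \ref{thm:fixed}). For any twisted action on $C_0(X)$ and any $p\in(1,\infty)$, the above inequality for representations of $F^p_{\red}(\alpha,u)$ is equivalent to detection of ideals in $C^*_{\red}(\alpha,u)$. We can replace the inequality by mere detection of ideals in $F^p_{\red}(\alpha,u)$ only under the $\ell^1$-ideal intersection property of Austad and Raum \cite{AR}.

The proof begins like the pinching argument of \cite{BK}, by localising a representation at a pure state. We use excision \cite{AAP} for this; similar norms on isotropy group algebras were studied by Christensen and Neshveyev \cite{CN}. Without freeness one is left with a seminorm on a twisted group algebra, which need not respect the involution. We show that it dominates a positive functional, a fact related to the Wiener property of group algebras, cf.\ \cite{CW}. For this we put almost invariant subspaces \cite{Bartholdi} in John's position \cite{John}. The $C^*$-algebraic hypothesis then gives a norm estimate, but only for self-adjoint elements. The key step is Proposition \ref{prop:improve}, which removes this restriction by applying Lax's argument on symmetrisable operators \cite{Lax} with operator coefficients. Non-amenable stabilisers are reduced to amenable ones by the Furstenberg boundary methods of \cite{KK}, \cite{BKKO} and \cite{Haagerup}.

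Section \ref{sec:prelim} fixes notation and describes the localisation. Sections \ref{sec:amenable} and \ref{sec:boundary} concern seminorms on twisted group algebras, first for amenable and then for arbitrary groups. The main theorems are proved in Section \ref{sec:main} and applied in Section \ref{sec:ideals}.

\section{Preliminaries}\label{sec:prelim}

Let $G$ be a discrete group and $\B=(B_t)_{t\in G}$ a Fell bundle with unit fibre $A:=B_1\neq\{0\}$, see \cite{Exel}. We make no countability assumptions. Let $C_c(\B)=\bigoplus_t B_t$ be the $*$-algebra of finitely supported sections, and $F(\B)$ its completion in the norm $\|b\|_1=\sum_t\|b(t)\|$. The reduced $C^*$-algebra $C^*_{\red}(\B)$, with norm $\|\cdot\|_{\red}$, carries the faithful conditional expectation $E(b)=b(1)$. Ideals are closed and two-sided. A \emph{representation} is a contractive homomorphism into a Banach algebra. An injective representation of a $C^*$-algebra is isometric \cite[Theorem 10]{Bonsall}.

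\begin{defn}[cf.\ {\cite[Section 4]{BK}}]
A \emph{(Banach algebra) crossed product} $F_{\RR}(\B)$ is the completion of $C_c(\B)$ in a submultiplicative norm with $\max_t\|b(t)\|\leq\|b\|_{\RR}\leq\|b\|_1$. The maps $b\mapsto b(t)$ extend to contractions $E_t:F_{\RR}(\B)\to B_t$, and $\Null_{\RR}:=\bigcap_t\ker E_t$ is an ideal with $\Null_{\RR}\cap A=\{0\}$. The crossed product is \emph{reduced} if $\Null_{\RR}=\{0\}$. A representation $\psi$ \emph{admits the Fourier decomposition} if
$$
\|b(t)\|\leq\|\psi(b)\|\qquad\text{for all }b\in C_c(\B),\ t\in G.
$$
\end{defn}

\begin{ex}
Let $G$ act on a locally compact Hausdorff space $X$, put $\alpha_t(a)(x)=a(t^{-1}x)$, and let $u:G\times G\to C(X,\T)$ be a normalised $2$-cocycle. The twisted action $(\alpha,u)$ defines a Fell bundle with $B_t=C_0(X)\delta_t$ and $(a\delta_s)(a'\delta_t)=a\alpha_s(a')u(s,t)\delta_{st}$. We then write $(\alpha,u)$ in place of $\B$. For $x\in X$ and $p\in[1,\infty]$ the regular representation on $\ell^p(G)$ is
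\begin{equation}\label{eq:regular}
(\Lambda_{p,x}(b)f)(t)=\sum_{s\in G}b(s)(tx)\,u(s,s^{-1}t)(tx)\,f(s^{-1}t).
\end{equation}
For non-empty $P\subseteq[1,\infty]$, the norm $\sup_{p\in P,\,x\in X}\|\Lambda_{p,x}(b)\|$ gives the reduced crossed product $F^P_{\red}(\alpha,u)$ of \cite[Definition 4.12]{BK}. For $P=\{p\}$ it is denoted by $F^p_{\red}(\alpha,u)$.
\end{ex}

For a group $H$ with a normalised $\T$-valued $2$-cocycle $\sigma$, the $*$-algebra $\C[H,\sigma]$ has a basis of unitaries $v_t$ with $v_sv_t=\sigma(s,t)v_{st}$. For $c=\sum_t c(t)v_t$ we put $\|c\|_1=\sum_t|c(t)|$ and $\tau(c)=c(1)$. We write $c|_K$ for the restriction of $c$ to a subgroup $K$, and $\lambda$ for the regular representation of $\C[H,\sigma]$ on $\ell^2(H)$. A \emph{state} on $\C[H,\sigma]$ is a unital linear functional with $\omega(c^*c)\geq0$ for all $c$. If $H$ is amenable, every state extends to $C^*_{\red}(H,\sigma)$, because the full and reduced $C^*$-algebras agree \cite{ZM}. We call a seminorm $N$ on $\C[H,\sigma]$ \emph{admissible} if it is submultiplicative, $N\leq\|\cdot\|_1$ and $N(1)=1$.

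Let $\varphi$ be a pure state of $A$. Its support $q\in A^{**}\subseteq C^*_{\red}(\B)^{**}$ satisfies $qaq=\varphi(a)q$ for $a\in A^{**}$. There is a net $(k_i)$ of positive contractions in $A$ such that $k_i^2$ decreases to $q$, see \cite{AAP}. For instance, take $k_i^2=a(1-e_i)a$, where $a\in A$ is a positive contraction with $\varphi(a)=1$, and $(e_i)$ is an increasing approximate unit of $L\cap L^*$ for the left kernel $L$ of $\varphi$. Note that $k_iq=q$.

\begin{lem}\label{lem:local}
With this notation the following hold.
\begin{enumerate}
\item $\|k_ibk_i\|\to\|qbq\|$ for every $b\in B_t$, $t\in G$.
\item The \emph{stabiliser} $G_\varphi:=\{t\in G:qB_tq\neq\{0\}\}$ is a subgroup. We have $qC_c(\B)q=\C[G_\varphi,\sigma]$ for a cocycle $\sigma$, with $qB_tq=\C v_t$, $v_1=q$ and $\tau(qbq)=\varphi(b(1))$.
\item For every subgroup $H\subseteq G_\varphi$, the map $b\mapsto(qbq)|_H$ extends to a positive contraction $C^*_{\red}(\B)\to C^*_{\red}(H,\sigma)$.
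\end{enumerate}
\end{lem}
\begin{proof}
(1) The numbers $\|k_ibk_j\|^2=\|k_jb^*k_i^2bk_j\|=\|k_ibk_j^2b^*k_i\|$ decrease in each index, so the limit is $\inf_j\inf_i\|k_ibk_j\|$. If positive elements of $A$ decrease to $a\in A^{**}$, then their norms decrease to $\|a\|$, by compactness of the quasi-state space. Hence $\inf_i\|k_ibk_j\|^2=\|qbk_j\|^2=\varphi(bk_j^2b^*)$. This decreases to $\varphi(bqb^*)=\|qbq\|^2$.

(2) For $b,b'\in B_t$, the elements $b^*qb'$ and $b'qb^*$ belong to $A^{**}$. So $(qbq)^*(qb'q)$ and $(qb'q)(qbq)^*$ belong to $\C q$. Therefore $qB_tq$ is either zero or spanned by a unitary $v_t$ of $qC^*_{\red}(\B)^{**}q$. For $b\in B_s$ and $b'\in B_t$, the product $qbqb'q$ is the weak$^*$ limit of $qbk_i^2b'q$, so it lies in the finite-dimensional space $qB_{st}q$. Thus $G_\varphi$ is a group and $v_sv_t\in\T v_{st}$. The normal extension of the state $\varphi\circ E$ equals $1$ on $q$, so it sends $qbq$ to $\varphi(b(1))$. If $\xi$ is its GNS vector, the vectors $v_t\xi$ are therefore orthonormal. In particular the $v_t$ are linearly independent.

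(3) In this GNS representation, the compression of $b$ to the closed span of $\{v_t\xi:t\in H\}$ is $\lambda((qbq)|_H)$.
\end{proof}

For a twisted action on $C_0(X)$ the pure states are the points $x\in X$. The group in (2) is the usual stabiliser $G_x$, and we may take $\sigma(s,t)=u(s,t)(x)$ and $qbq=\sum_{t\in G_x}b(t)(x)v_t$.

\begin{lem}\label{lem:seminorm}
Let $\psi$ be a representation of $F(\B)$. The \emph{local seminorm}
$$
N^\psi_\varphi(c):=\inf\{\|\psi(b)\|:b\in C_c(\B),\ qbq=c\},\qquad c\in\C[G_\varphi,\sigma],
$$
is submultiplicative and dominated by $\|\cdot\|_1$, and $N^\psi_\varphi(qbq)=\lim_i\|\psi(k_ibk_i)\|$ for $b\in C_c(\B)$. If $\psi$ is injective on $A$, then $N^\psi_\varphi$ is admissible.
\end{lem}
\begin{proof}
Write $N=N^\psi_\varphi$. As $qk_ibk_iq=qbq$, we have $N(qbq)\leq\|\psi(k_ibk_i)\|$. If $qb'q=qbq$, then $\|k_i(b-b')k_i\|_1\to0$ by Lemma \ref{lem:local}, so $\limsup_i\|\psi(k_ibk_i)\|\leq\|\psi(b')\|$. This proves the limit formula. Together with Lemma \ref{lem:local}(1) it gives $N\leq\|\cdot\|_1$, and $N(1)=1$ when $\psi$ is isometric on $A$. Finally, $N(qbk_i^2b'q)\leq\|\psi(b)\|\|\psi(b')\|$ for all $b,b'\in C_c(\B)$. Since $qbk_i^2b'q\to(qbq)(qb'q)$ inside a finite-dimensional space, $N$ is submultiplicative.
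\end{proof}

\section{Twisted algebras of amenable groups}\label{sec:amenable}

In this section $H$ is an amenable group with a cocycle $\sigma$, and $\widetilde H:=\{zv_t:z\in\T,\ t\in H\}$. The first lemma follows from a theorem of Bartholdi \cite[Theorem 3.2]{Bartholdi} applied to $\widetilde H$. We include a proof for completeness.

\begin{lem}\label{lem:folner}
Let $V$ be a non-zero unital $\C[H,\sigma]$-module, $F\subseteq H$ a finite set containing $1$, and $\eps>0$. There is a finite-dimensional subspace $W\neq\{0\}$ with $\dim\sum_{t\in F}v_tW\leq(1+\eps)\dim W$.
\end{lem}
\begin{proof}
Fix $\xi\in V\setminus\{0\}$. For a finite $\Phi\subseteq H$, $r>0$ and a finite-dimensional $W\subseteq V$ put
$$
f_{\Phi,r}(W):=|\{s\in\Phi:v_s\xi\in W\}|-r\dim W.
$$
Then $f_{\Phi,r}(W+W')+f_{\Phi,r}(W\cap W')\geq f_{\Phi,r}(W)+f_{\Phi,r}(W')$. The maximum $M(r)$ of $f_{\Phi,r}$ is attained, and only at subspaces spanned by vectors $v_s\xi$ with $s\in\Phi$. A sum of maximisers is a maximiser, so there is a largest one, $W_r(\Phi)$. Let $\Phi\subseteq\Phi'$, $W=W_r(\Phi)$ and $W'=W_r(\Phi')$. Then
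$$
f_{\Phi',r}(W+W')-f_{\Phi',r}(W')\geq f_{\Phi,r}(W+W')-f_{\Phi,r}(W')\geq f_{\Phi,r}(W)-f_{\Phi,r}(W\cap W')\geq0,
$$
so $W\subseteq W'$. In particular, $v_tW_r(\Phi)=W_r(t\Phi)\subseteq W_r(F\Phi)$ for $t\in F$.

The function $M$ is a maximum of finitely many affine functions. It decreases from $|\Phi|$ to $0$, and $M'(r)=-\dim W_r(\Phi)$ wherever the derivative exists. Hence $\int_0^\infty\dim W_r(\Phi)\,dr=|\Phi|$. Choose $\Phi$ with $|F\Phi|<(1+\eps)|\Phi|$. Then $\dim W_r(F\Phi)<(1+\eps)\dim W_r(\Phi)$ for some $r$, and $W_r(\Phi)$ is the required subspace.
\end{proof}

\begin{prop}\label{prop:state}
For every admissible seminorm $N$ on $\C[H,\sigma]$ there is a state $\omega$ with $|\omega|\leq N$.
\end{prop}
\begin{proof}
Each $c\in\C[H,\sigma]$ acts on the non-zero normed space $V:=\C[H,\sigma]/\ker N$ with norm at most $N(c)$. Fix a finite symmetric set $F\ni1$ and $\eps\in(0,1)$. Take $W$ as in Lemma \ref{lem:folner} and put $n=\dim W$.

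Consider the forms $\langle\xi,\eta\rangle=\sum_j\gamma_jf_j(\xi)\overline{f_j(\eta)}$ on $W$, where the $f_j$ are finitely many functionals of norm at most one, $\gamma_j\geq0$ and $\sum_j\gamma_j=1$. They make up a compact convex set that contains a positive definite form. As in John's theorem, choose one with the largest determinant, and let $e_1,\dots,e_n$ be an orthonormal basis for it. Differentiating the determinant along the segment towards the form $f(\xi)\overline{f(\eta)}$ gives
\begin{equation}\label{eq:john}
\sum_{l=1}^n|f(e_l)|^2\leq n\qquad\text{for all }f\in W^*\text{ with }\|f\|\leq1.
\end{equation}
Extend the $f_j$ to $V$ with the same norms. This extends the form to a positive semidefinite form on $V$. Define operators $R_c$ on $W$ by $\langle R_c\xi,\eta\rangle=\langle c\xi,\eta\rangle$ for $\xi,\eta\in W$. Thus $R_c\xi=c\xi$ whenever $c\xi\in W$. Let $\tr$ be the normalised trace on $B(W)$, and put $\|R\|_2=\tr(R^*R)^{1/2}$ and $\|R\|_{\tr}=\tr|R|$. Bessel's inequality and \eqref{eq:john} give
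\begin{equation}\label{eq:HS}
\|R_c\|_2^2\leq\frac1n\sum_j\gamma_j\sum_l|f_j(ce_l)|^2\leq N(c)^2.
\end{equation}

Let $g\in\widetilde H$ lie over $F$. The space $W_g:=W\cap g^{-1}W$ has dimension $m\geq(1-\eps)n$, and $R_g$ maps it onto $W_{g^{-1}}$ with inverse given by $R_{g^{-1}}$. Let $s_1,\dots,s_m$ be the singular values of this bijection. By \eqref{eq:HS}, $\sum s_l^2\leq n$ and $\sum s_l^{-2}\leq n$. Consequently,
$$
\sum(s_l-1)^2\leq\sum(s_l-s_l^{-1})^2\leq2n-2m\leq2\eps n,\qquad \sum s_l^2\geq2m-n\geq(1-2\eps)n.
$$
If $Q_g$ is the orthogonal projection onto $W_g$, the second estimate and \eqref{eq:HS} yield $\|R_g(1-Q_g)\|_2^2\leq2\eps$. Extend the polar part of $R_gQ_g$ to a unitary $U_g$ on $W$. Then
$$
\|R_g-U_g\|_2^2\leq2\eps+(\sqrt{2\eps}+\sqrt\eps)^2\leq9\eps.
$$

Suppose that $g$, $h$ and $k:=h^{-1}g$ all lie over $F$. We have $R_hR_kQ_k=R_gQ_k$, and $\|U_hU_k-R_hR_k\|_{\tr}\leq6\sqrt\eps$ by the Cauchy--Schwarz inequality. Hence $\|U_hU_k-U_g\|_{\tr}\leq9\sqrt\eps+2\eps$, and so
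$$
|\tr(R_{h^{-1}g})-\tr(U_h^*U_g)|\leq14\sqrt\eps.
$$
The functional $\omega_{F,\eps}(c):=\tr(R_c)$ is unital, and it is dominated by $N$ by \eqref{eq:HS}. For a fixed $c$ and all large $F$, the number $\omega_{F,\eps}(c^*c)$ is within $14\sqrt\eps\|c\|_1^2$ of $\|\sum_tc(t)U_{v_t}\|_2^2\geq0$. So any pointwise cluster point of $\omega_{F,\eps}$, as $F$ increases and $\eps\to0$, is a state dominated by $N$.
\end{proof}

The next result turns an estimate for self-adjoint elements into an estimate for all elements. The main theorem uses it with $\theta=1$. Smaller exponents are needed for Theorem \ref{thm:fixed}.

\begin{prop}\label{prop:improve}
Let $N$ be an admissible seminorm on $\C[H,\sigma]$ and let $\theta\in(0,1]$. If
\begin{equation}\label{eq:selfadjoint}
\|\lambda(h)\|\leq N(h)^\theta\|h\|_1^{1-\theta}\qquad\text{for all }h=h^*\in\C[H,\sigma],
\end{equation}
then $|\tau(c)|\leq N(c)$ for all $c\in\C[H,\sigma]$.
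\end{prop}
\begin{proof}
\emph{Step 1.} Put $\HH=\ell^2(H)$. The algebraic tensor product $B(\HH)\otimes\C[H,\sigma]^{\mathrm{op}}$ acts on the Hilbert--Schmidt operators $S$ on $\HH$, and on the bounded linear maps $T:(\C[H,\sigma],N)\to\HH$, by
$$
(b\otimes c)S=bS\lambda(c),\qquad((b\otimes c)T)(e)=bT(ce).
$$
Denote the two operators given by an element $Z$ by $Z_2$ and $Z_N$. The map $Z\mapsto Z_2$ preserves the involution. Let $Z=\sum_jb_j\otimes g_j$ be self-adjoint, with $g_j\in\widetilde H$ and $\sum_j\|b_j\|\leq1$. We claim that
\begin{equation}\label{eq:lax}
\|Z_2\|\leq\|Z_N\|^\theta.
\end{equation}
Let $\xi,\eta\in\HH$ be unit vectors. Applying the vector state of $\xi$ to the first leg of $Z^n$ gives a self-adjoint $h_n\in\C[H,\sigma]$ with $\|h_n\|_1\leq1$. If $f$ is a functional with $|f|\leq N$ and $T=f(\cdot)\xi$, then $f(h_n)=\langle(Z_N^nT)(1),\xi\rangle$. Hence $N(h_n)\leq\|Z_N\|^n$. For the rank one operator $S=\langle\cdot,\eta\rangle\xi$, inequality \eqref{eq:selfadjoint} now gives
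$$
|\langle Z_2^nS,S\rangle|=|\langle\lambda(h_n)\eta,\eta\rangle|\leq\|Z_N\|^{\theta n},\qquad n\geq1.
$$
So the spectral measure of $Z_2$ at $S$ is supported in $[-\|Z_N\|^\theta,\|Z_N\|^\theta]$. Rank one operators span a dense subspace, and \eqref{eq:lax} follows.

\emph{Step 2.} Let $c\in\C[H,\sigma]$. By scaling we may assume that $\|c\|_1\leq1$ and $\tau(c)\geq0$. Let $\mathcal C$ be the convex hull of the elements $v_s^*cv_s$, $s\in H$. Every $a\in\mathcal C$ satisfies $\|a\|_1\leq1$, $N(a)\leq N(c)$ and $\tau(a)=\tau(c)$. In particular,
$$
m:=\inf_{a\in\mathcal C}\max\spec(\re\lambda(a))\geq\tau(c).
$$
Fix $\eps\in(0,1)$ and choose $a\in\mathcal C$ with $M:=\max\spec(\re\lambda(a))\leq m+\eps$. Take a symmetric finitely supported probability measure $\mu$ on $H$ with $|a(t)|\leq2\mu(t)$ for all $t$. Put
$$
Q:=1-\tfrac12\big(M-\re\lambda(a)\big),\qquad Z:=\tfrac12\,Q\otimes1+\tfrac12\sum_t\mu(t)\,\lambda(v_t)^*\otimes v_t.
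$$
Then $0\leq Q\leq1$. Since $v_t^*\in\T v_{t^{-1}}$, the adjoint of $\lambda(v_t)^*\otimes v_t$ is $\lambda(v_{t^{-1}})^*\otimes v_{t^{-1}}$. So Step 1 applies to $Z$.

Choose a non-empty finite $\Phi\subseteq H$ with $|t\Phi\triangle\Phi|\leq\eps|\Phi|$ for $t\in\supp\mu$. The element $a':=|\Phi|^{-1}\sum_{s\in\Phi}v_s^*av_s$ is in $\mathcal C$, so there is a unit vector $\zeta$ with $\re\langle\lambda(a')\zeta,\zeta\rangle\geq m-\eps$. Let $D$ be the average, over $s\in\Phi$, of the orthogonal projections onto $\C\lambda(v_s)\zeta$. Then
$$
\Tr(QD)\geq1-\eps,\qquad\Tr|\lambda(v_t)^*D\lambda(v_t)-D|\leq\eps\quad\text{for }t\in\supp\mu.
$$
The Powers--St\o rmer inequality \cite{PS} says that $\|D_1^{1/2}-D_2^{1/2}\|_{\mathrm{HS}}^2\leq\Tr|D_1-D_2|$ for positive trace class operators. So the unit vector $S=D^{1/2}$ satisfies $\langle Z_2S,S\rangle\geq1-\eps$. By \eqref{eq:lax},
$$
\|Z_N\|\geq(1-\eps)^{1/\theta}>1-\delta,\qquad\text{where }\delta:=2\eps/\theta.
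$$

\emph{Step 3.} There are therefore a contraction $T$, an element $e$ with $N(e)\leq1$ and a unit vector $\xi\in\HH$ such that
$$
\re\langle T(e),Q\xi\rangle+\sum_t\mu(t)\re\langle T(v_te),\lambda(v_t)\xi\rangle\geq2-2\delta.
$$
Both the first term and the sum are at most $1$, so both are at least $1-2\delta$. The first term gives $\langle Q\xi,\xi\rangle\geq\|Q\xi\|^2\geq1-4\delta$, that is, $\re\langle\lambda(a)\xi,\xi\rangle\geq M-8\delta$. The sum gives $\sum_t\mu(t)\|T(v_te)-\lambda(v_t)\xi\|^2\leq4\delta$. As $|a(t)|\leq2\mu(t)$, this implies $\|T(ae)-\lambda(a)\xi\|\leq4\sqrt\delta$. Hence
$$
N(c)\geq N(a)\geq\|T(ae)\|\geq M-8\delta-4\sqrt\delta\geq\tau(c)-8\delta-4\sqrt\delta.
$$
Letting $\eps\to0$ completes the proof.
\end{proof}

\section{Tempered seminorms and the Furstenberg boundary}\label{sec:boundary}

Now let $H$ be any group. For $c\in\C[H,\sigma]$ let $\rho(c)$ be the norm of untwisted convolution by the function $t\mapsto|c(t)|$ on $\ell^2(H)$. This number does not change when $H$ is replaced by a subgroup containing the support of $c$. If $H$ is amenable, then $\rho(c)=\|c\|_1$.

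\begin{defn}
A seminorm $N\leq\|\cdot\|_1$ on $\C[H,\sigma]$ is \emph{tempered} if $N(c_n)\to0$ whenever $\|c_n\|_1\leq1$ and $\rho(c_n)\to0$.
\end{defn}

Temperedness passes to subgroups and to smaller seminorms, and it is automatic for amenable groups.

We use the following properties of the Furstenberg boundary $Y$ of $H$, see \cite{KK} and \cite[Sections 2 and 3]{BKKO}. It is a compact $H$-space, and the orbit closure of any probability measure on $Y$ contains all point masses. The stabilisers $H_y$ are amenable, and the fixed point set of each $t\in H$ is open. If $C(Y)$ is contained unitally and equivariantly in a $C^*$-algebra with an $H$-action, then there is an equivariant unital positive projection onto $C(Y)$.

For an admissible seminorm $N$, let $\mathcal S_N$ be the set of unital functionals $f$ on $\C[H,\sigma]$ with $|f|\leq N$. It is convex and compact in the topology of pointwise convergence, and $H$ acts on it by $(sf)(c)=f(v_s^*cv_s)$. The averaging in the next proof goes back to Powers \cite{Powers}, cf.\ \cite{Haagerup}.

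\begin{lem}\label{lem:boundary}
Let $N$ be admissible and tempered. Let $L\subseteq Y\times\mathcal S_N$ be a closed invariant set whose fibres $L_y\subseteq\mathcal S_N$ are non-empty and convex. Then each $L_y$ contains a functional that vanishes on $v_t$ for all $t\notin H_y$.
\end{lem}
\begin{proof}
An equivariant unital positive projection $C(L)\to C(Y)$ gives a continuous equivariant family of probability measures supported on the fibres $L_y$. Their barycentres $f_y\in L_y$ depend continuously on $y$ and satisfy $f_{sy}=sf_y$.

Suppose that $ty\neq y$ and let $\eps>0$. Choose an open $U\ni y$ such that $tU\cap U=\emptyset$ and $|f_z(v_t)-f_y(v_t)|\leq\eps$ for $z\in U$. Take a continuous $g:Y\to[0,1]$ with $g(y)=0$ and $g=1$ outside $U$. For every complex measure $\nu$ on $Y$ we have $\inf_{s\in H}\int g(sz)\,d|\nu|(z)=0$. By the Hahn--Banach theorem, zero lies in the closed convex hull of the translates of $g$. So there is a finitely supported probability measure $\mu$ on $H$ with
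$$
\mu(\{s:sz\notin U\})\leq\eps\qquad\text{for all }z\in Y.
$$
Put $c=\sum_s\mu(s)v_s^*v_tv_s$. Then $\|c\|_1\leq1$ and $f_y(c)=\sum_s\mu(s)f_{sy}(v_t)$, so
$$
|f_y(v_t)|\leq|f_y(c)|+3\eps\leq N(c)+3\eps.
$$
Let $P_s$ be the projection of $\ell^2(H)$ onto the functions supported in $\{r:sry\notin U\}$, and let $T_s$ be left translation by $s^{-1}ts$. We have $\sum_s\mu(s)P_s\leq\eps$, and $(1-P_s)T_s(1-P_s)=0$ because $tU\cap U=\emptyset$. For unit vectors $\xi,\eta$ this gives
$$
\sum_s\mu(s)|\langle T_s\xi,\eta\rangle|\leq\sum_s\mu(s)\big(\|P_s\xi\|+\|P_s\eta\|\big)\leq2\sqrt\eps.
$$
Thus $\rho(c)\leq\|\sum_s\mu(s)T_s\|\leq2\sqrt\eps$. As $N$ is tempered, letting $\eps\to0$ shows that $f_y(v_t)=0$.
\end{proof}

\begin{thm}\label{thm:group}
Let $N$ be an admissible tempered seminorm on $\C[H,\sigma]$.
\begin{enumerate}
\item There are an amenable subgroup $K\subseteq H$ and a state $\omega$ on $C^*_{\red}(K,\sigma)$ such that $|\omega(c|_K)|\leq N(c)$ for all $c\in\C[H,\sigma]$.
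\item If \eqref{eq:selfadjoint} holds for some $\theta\in(0,1]$, then $|\tau|\leq N$.
\end{enumerate}
\end{thm}
\begin{proof}
For (1), let $L_y$ consist of those $f\in\mathcal S_N$ that restrict to a state on $\C[H_y,\sigma]$. For (2), let it consist of those that restrict to $\tau$ there. These sets are convex. They are non-empty by the Hahn--Banach theorem and Proposition \ref{prop:state} or \ref{prop:improve}, applied to the amenable group $H_y$. The set $L=\{(y,f):f\in L_y\}$ is invariant. It is closed, because if $y_i\to y$, then every finite subset of $H_y$ is eventually contained in $H_{y_i}$. Fix any $y\in Y$. Lemma \ref{lem:boundary} provides $f\in L_y$ with $f(c)=f(c|_{H_y})$ for all $c$. In the first case this proves (1) with $K=H_y$. In the second case $f=\tau$.
\end{proof}

\section{Fourier decomposition and intersection properties}\label{sec:main}

We return to the Fell bundle $\B$. Call a set $\Omega$ of pure states of $A$ \emph{norming} if $\|a\|=\sup_{\varphi\in\Omega}\varphi(a)$ for all positive $a\in A$. For $A=C_0(X)$ this means that $\Omega$ is dense in $X$. For a finite $S\subseteq G$, let $G_{\varphi,S}$ be the subgroup generated by $S\cap G_\varphi$.

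\begin{defn}\label{def:tempered}
We say that $\B$ has \emph{generically amenable stabilisers} if, for each finite $S\subseteq G$, the pure states $\varphi$ with $G_{\varphi,S}$ amenable form a norming set. A representation $\psi$ of $F(\B)$ is \emph{tempered} if, for each finite $S\subseteq G$, the pure states $\varphi$ with $N^\psi_\varphi$ tempered on $\C[G_{\varphi,S},\sigma]$ form a norming set. A crossed product is \emph{tempered} if the canonical map $F(\B)\to F_{\RR}(\B)$ is.
\end{defn}

Every representation of a tempered crossed product is tempered.

\begin{ex}\label{ex:amenable}
If $\B$ has generically amenable stabilisers, then \emph{all} representations and all crossed products are tempered. This happens in the following cases.
\begin{enumerate}
\item The group $G$ is amenable.
\item The bundle comes from a twisted action on $C_0(X)$, and for a dense set of $x$ the group $G_x^\circ$ of elements acting trivially near $x$ is amenable. Indeed, $S\cap G_x\subseteq G_x^\circ$ outside the boundaries of the fixed point sets of elements of $S$, and so on a dense open set. This covers topologically free actions, where all $G_x^\circ$ are trivial, and amenable actions, where all $G_x$ are amenable.
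\item The bundle comes from an action on a $C^*$-algebra $A$ that is topologically free in the sense of \cite{AS}. Indeed, $G_\varphi$ fixes the class of the GNS representation of $\varphi$ in $\widehat A$, and the pure states associated with a dense subset of $\widehat A$ are norming.
\end{enumerate}
\end{ex}

\begin{ex}\label{ex:holder}
For $b\in C_c(\B)$ let $\rho(b)$ be the norm of convolution by $t\mapsto\|b(t)\|$ on $\ell^2(G)$. Suppose that for some $\theta\in(0,1]$
\begin{equation}\label{eq:holder}
\|\psi(b)\|\leq\rho(b)^\theta\|b\|_1^{1-\theta},\qquad b\in C_c(\B).
\end{equation}
By Lemmas \ref{lem:local}(1) and \ref{lem:seminorm}, every local seminorm satisfies $N^\psi_\varphi(c)\leq\rho(c)^\theta\|c\|_1^{1-\theta}$. So all of them are tempered, whatever the stabilisers are.

The algebra $C^*_{\red}(\B)$ satisfies \eqref{eq:holder} with $\theta=1$. Indeed, by Fell absorption \cite{Exel}, $\|b\|_{\red}$ is the norm of $\sum_tb(t)\otimes\lambda_t$ in $C^*_{\red}(\B)\otimes_{\min}C^*_{\red}(G)$. For $p\in(1,\infty)$, the norm $\|\Lambda_{p,x}(b)\|$ is at most that of convolution by $t\mapsto\|b(t)\|$ on $\ell^p(G)$. The Riesz--Thorin theorem then gives \eqref{eq:holder} for any $\theta\leq2\min\{1/p,1-1/p\}$. Hence $F^P_{\red}(\alpha,u)$ satisfies \eqref{eq:holder} whenever $P$ is contained in a compact subset of $(1,\infty)$.
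\end{ex}

\begin{lem}\label{lem:GNS}
Let $\psi$ be a representation of $F(\B)$, let $\theta\in(0,1]$ and put $M(b)=\|\psi(b)\|^\theta\|b\|_1^{1-\theta}$. Let $\omega$ be a positive functional on $C^*_{\red}(\B)$ with $|\omega|\leq M$ on $C_c(\B)$. Then its GNS representation satisfies $\|\pi_\omega(h)\|\leq M(h)$ for all $h=h^*\in C_c(\B)$.
\end{lem}
\begin{proof}
As $M$ is submultiplicative, $\omega(b^*h^{2n}b)\leq\|b\|_1^2M(h)^{2n}$ for all $b\in C_c(\B)$ and $n\geq1$. So the spectral measures of $\pi_\omega(h)$ at a dense set of vectors are supported in $[-M(h),M(h)]$.
\end{proof}

\begin{prop}\label{prop:FD}
Let $\psi$ be a tempered representation of $F(\B)$ that is injective on $A$. Suppose that for some $\theta\in(0,1]$ we have $\|h\|_{\red}\leq\|\psi(h)\|^\theta\|h\|_1^{1-\theta}$ for all $h=h^*\in C_c(\B)$. Then $\psi$ admits the Fourier decomposition.
\end{prop}
\begin{proof}
Let $\varphi$ be a pure state. Any self-adjoint $c\in\C[G_\varphi,\sigma]$ equals $qhq$ for a self-adjoint $h\in C_c(\B)$. By Lemmas \ref{lem:local} and \ref{lem:seminorm},
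$$
\|\lambda(c)\|\leq\|k_ihk_i\|_{\red}\leq\|\psi(k_ihk_i)\|^\theta\|k_ihk_i\|_1^{1-\theta}\longrightarrow N^\psi_\varphi(c)^\theta\|c\|_1^{1-\theta}.
$$
So the admissible seminorm $N^\psi_\varphi$ satisfies \eqref{eq:selfadjoint} on every subgroup of $G_\varphi$.

Now let $b\in C_c(\B)$ and $t\in G$. Put $b'=b(t)^*b$ and $S=\supp b'$. Then $qb'q\in\C[G_{\varphi,S},\sigma]$. If $N^\psi_\varphi$ is tempered on this algebra, Theorem \ref{thm:group}(2) gives
$$
\varphi(b(t)^*b(t))=\tau(qb'q)\leq N^\psi_\varphi(qb'q)\leq\|\psi(b')\|\leq\|b(t)\|\,\|\psi(b)\|.
$$
Such $\varphi$ form a norming set, so $\|b(t)\|\leq\|\psi(b)\|$.
\end{proof}

\begin{thm}\label{thm:main}
Let $\B$ be a Fell bundle over a discrete group, with unit fibre $A$. The following conditions are equivalent:
\begin{enumerate}
\item $A$ detects ideals in $C^*_{\red}(\B)$.
\item Every tempered representation of $F(\B)$ that is injective on $A$ admits the Fourier decomposition.
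\item In every tempered crossed product $F_{\RR}(\B)$, each ideal $I$ with $I\cap A=\{0\}$ is contained in $\Null_{\RR}$. That is, $A\subseteq F_{\RR}(\B)$ has the generalised intersection property with hidden ideal $\Null_{\RR}$.
\item $A$ detects ideals in every tempered reduced crossed product.
\end{enumerate}
If $\B$ has generically amenable stabilisers, the word `tempered' may be omitted throughout.
\end{thm}
\begin{proof}
(1)$\Rightarrow$(2). Let $\psi$ be as in (2), and let $a\in A$ be positive of norm one. For each finite $S\subseteq G$ choose a pure state $\varphi$ with $\varphi(a)\geq1/2$ such that $N^\psi_\varphi$ is tempered on $\C[G_{\varphi,S},\sigma]$. Let $K\subseteq G_{\varphi,S}$ and $\omega$ be given by Theorem \ref{thm:group}(1). By Lemma \ref{lem:local}(3), the formula $\omega_S(b):=\omega((qbq)|_K)$ defines a positive contractive functional on $C^*_{\red}(\B)$, and $\omega_S(a)=\varphi(a)\geq1/2$. If $b$ is supported in $S$, then $qbq\in\C[G_{\varphi,S},\sigma]$, and so
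$$
|\omega_S(b)|\leq N^\psi_\varphi(qbq)\leq\|\psi(b)\|.
$$
Let $\omega_a$ be a weak$^*$ cluster point of the net $(\omega_S)$. It is positive, $\omega_a(a)\geq1/2$, and $|\omega_a(b)|\leq\|\psi(b)\|$ for all $b\in C_c(\B)$.

The direct sum of the GNS representations of all the $\omega_a$ is injective on $A$. By (1) it is isometric on $C^*_{\red}(\B)$. Lemma \ref{lem:GNS} therefore gives $\|h\|_{\red}\leq\|\psi(h)\|$ for all self-adjoint $h\in C_c(\B)$, and Proposition \ref{prop:FD} applies.

(2)$\Rightarrow$(3). The quotient map by $I$ is tempered and injective on $A$. So $\|E_t(b)\|\leq\|b+I\|$ for $b\in C_c(\B)$, and by continuity for all $b\in F_{\RR}(\B)$. Thus $I\subseteq\Null_{\RR}$.

The implication (3)$\Rightarrow$(4) is immediate. We have (4)$\Rightarrow$(1) because $C^*_{\red}(\B)$ is a tempered reduced crossed product, by Example \ref{ex:holder}. The last assertion follows from Example \ref{ex:amenable}.
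\end{proof}

\begin{rem}\label{rem:sharp}
A topologically free twisted action on $C_0(X)$ satisfies (1) and has generically amenable stabilisers. In that case (2) and (3) give \cite[Proposition 5.5 and Corollary 5.8]{BK}.

Temperedness cannot be omitted in general. For the free group $\F_2$ the algebra $C^*_{\red}(\F_2)$ is simple \cite{Powers}, whereas $\ell^1(\F_2)$ has a character. The range of exponents in Example \ref{ex:holder} is also optimal. Convolution by $c$ on $\ell^p$ has norm at least $\max\{\|c\|_p,\|c\|_{p'}\}$, where $p'$ is the conjugate exponent. Hence $F^P_{\red}(\F_2)=\ell^1(\F_2)$ as soon as the closure of $P$ contains $1$ or $\infty$.
\end{rem}

We now show that a single exponent $p$ already recognises condition (1). For this we induce representations from stabilisers and use Herz's transference \cite{Herz}. Recall the Marcinkiewicz--Zygmund theorem \cite{MZ}: for $1\leq p<\infty$ and a Hilbert space $\HH$, an operator $T$ on $\ell^p(G)$ and its extension $T\otimes1$ to $\ell^p(G,\HH)$ have the same norm.

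\begin{lem}\label{lem:induced}
Let $(\alpha,u)$ be a twisted action on $C_0(X)$, and let $P\neq\emptyset$ be contained in a compact subset of $(1,\infty)$. Let $J$ be an ideal in $C^*_{\red}(\alpha,u)$ with $J\cap C_0(X)=\{0\}$, and let $\kappa$ be the quotient map. There are $\theta\in(0,1]$ and a representation $\psi$ of $F^P_{\red}(\alpha,u)$, injective on $C_0(X)$, such that
$$
\|\psi(b)\|\leq\|\kappa(b)\|^\theta\|b\|_1^{1-\theta},\qquad b\in F(\alpha,u).
$$
\end{lem}
\begin{proof}
Fix $x\in X$. The seminorm $N^\kappa_x$ is admissible, and it is tempered by Example \ref{ex:holder}. Let $K\subseteq G_x$ and $\omega$ be given by Theorem \ref{thm:group}(1). The positive functional $\omega_x(b):=\omega((qbq)|_K)$ satisfies $|\omega_x(b)|\leq\|\kappa(b)\|$, so its GNS representation factors through $\kappa$.

Let $(\pi,\HH,\xi)$ be the GNS triple of $\omega$, and put $w(s,t)=u(s,t)(stx)$. The cocycle identity gives $w(s,k)w(r,sk)=w(r,s)w(rs,k)$ for $r,s\in G$ and $k\in K$. Consider the functions $f:G\to\HH$ with
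$$
f(tk)=w(t,k)\pi(v_k)^*f(t),\qquad t\in G,\ k\in K.
$$
By the identity for $w$, their values on a transversal $T$ of $G/K$ can be prescribed freely, and formula \eqref{eq:regular} preserves this class of functions. We obtain representations $\Ind_{p,x}$ of $F(\alpha,u)$ on $\ell^p(T,\HH)$ for all $p\in[1,\infty]$.

Let $f_\xi$ be the function supported on $K$ with $f_\xi(1)=\xi$. Then $\langle\Ind_{2,x}(b)f_\xi,f_\xi\rangle=\omega_x(b)$. The element $a\delta_{tk}$ sends $f_\xi$ to a function supported on $tK$ whose value at $t$ is a unimodular multiple of $a(tx)\pi(v_k)\xi$. So $f_\xi$ is cyclic, and $\Ind_{2,x}$ is the GNS representation of $\omega_x$. Put $\theta=\inf_{p\in P}2\min\{1/p,1-1/p\}$. Since $\|\kappa(b)\|\leq\|b\|_1$, the vector-valued Riesz--Thorin theorem gives
$$
\|\Ind_{p,x}(b)\|\leq\|\kappa(b)\|^\theta\|b\|_1^{1-\theta},\qquad p\in P.
$$

Next we compare $\Ind_{p,x}$ with $\Lambda_{p,x}$. For a non-empty finite $\Phi\subseteq K$, multiplication by $\beta:=|\Phi|^{-1/p}1_{T\Phi}$ embeds the space of $\Ind_{p,x}$ isometrically into $\ell^p(G,\HH)$. For $s\in G$ and $t\in T$ define $k_{s,t}\in K$ by $st\in Tk_{s,t}$. Then
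$$
\big\|(\Lambda_{p,x}(a\delta_s)\otimes1)(\beta f)-\beta\,\Ind_{p,x}(a\delta_s)f\big\|^p\leq\|a\|^p\sum_{t\in T}\|f(t)\|^p\,\frac{|k_{s,t}\Phi\triangle\Phi|}{|\Phi|}.
$$
If $f$ is supported on finitely many cosets, the right-hand side tends to zero along a F\o lner net in $K$. Hence $\|\Ind_{p,x}(b)\|\leq\|\Lambda_{p,x}(b)\otimes1\|=\|\Lambda_{p,x}(b)\|$ for $b\in C_c(\alpha,u)$.

So $\psi:=(\Ind_{p,x})_{p\in P,\,x\in X}$, with the supremum norm, is a representation of $F^P_{\red}(\alpha,u)$ that satisfies the required estimate. It is injective on $C_0(X)$ because $\Ind_{p,x}(a)f_\xi=a(x)f_\xi$.
\end{proof}

\begin{thm}\label{thm:fixed}
Let $(\alpha,u)$ be any twisted action on $C_0(X)$, and let $P\neq\emptyset$ be contained in a compact subset of $(1,\infty)$, for instance $P=\{p\}$. The following conditions are equivalent:
\begin{enumerate}
\item $C_0(X)$ detects ideals in $C^*_{\red}(\alpha,u)$.
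\item Every representation of $F^P_{\red}(\alpha,u)$ that is injective on $C_0(X)$ admits the Fourier decomposition.
\end{enumerate}
They imply that $C_0(X)$ detects ideals in $F^P_{\red}(\alpha,u)$. The converse holds whenever $F(\alpha,u)$ detects ideals in $C^*_{\red}(\alpha,u)$.
\end{thm}
\begin{proof}
By Theorem \ref{thm:main} and Example \ref{ex:holder}, condition (1) implies both (2) and detection of ideals in $F^P_{\red}(\alpha,u)$. For the other directions, let $J$ be an ideal in $C^*_{\red}(\alpha,u)$ with $J\cap C_0(X)=\{0\}$, and take $\kappa$, $\theta$ and $\psi$ from Lemma \ref{lem:induced}.

If (2) holds, then $\|b(1)\|\leq\|\psi(b)\|\leq\|\kappa(b)\|^\theta\|b\|_1^{1-\theta}$. The GNS representations of the states $b\mapsto b(1)(x)$, $x\in X$, are jointly faithful. So Lemma \ref{lem:GNS} gives $\|h\|_{\red}\leq\|\kappa(h)\|^\theta\|h\|_1^{1-\theta}$ for self-adjoint $h\in C_c(\alpha,u)$. By Proposition \ref{prop:FD}, the tempered representation $\kappa$ admits the Fourier decomposition. Hence $E(J)=\{0\}$, and $J=\{0\}$.

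If $C_0(X)$ detects ideals in $F^P_{\red}(\alpha,u)$, then $\psi$ is injective. As $\psi$ vanishes on $J\cap F(\alpha,u)$, this intersection is zero. Under the additional hypothesis it follows that $J=\{0\}$.
\end{proof}

\begin{rem}
We leave two questions open. The first is whether the hypothesis in the last sentence of Theorem \ref{thm:fixed} can be dropped. It is the $\ell^1$-ideal intersection property of \cite{AR}, where it is proved for all untwisted actions of acylindrically hyperbolic groups, lattices in connected Lie groups and locally virtually polycyclic groups, among others. The second concerns crossed products that are not tempered. We do not know whether the conclusion of Theorem \ref{thm:main}(3) for the full $C^*$-algebra implies the same conclusion for all crossed products. For untwisted actions on spaces it does, by \cite[Corollary 5.8 and Theorem 5.9]{BK}.
\end{rem}

\section{Simplicity and ideal structure}\label{sec:ideals}

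\begin{thm}[Simplicity]\label{thm:simple}
For a Fell bundle $\B$ over a discrete group the following conditions are equivalent:
\begin{enumerate}
\item $C^*_{\red}(\B)$ is simple.
\item In every tempered crossed product $F_{\RR}(\B)$, all proper ideals are contained in $\Null_{\RR}$.
\item Every tempered reduced crossed product is simple.
\end{enumerate}
If $\B$ has generically amenable stabilisers, the word `tempered' may be omitted.
\end{thm}
\begin{proof}
Only (1)$\Rightarrow$(2) needs proof. Let $I$ be an ideal that is not contained in $\Null_{\RR}$. By Theorem \ref{thm:main}, $I_0:=I\cap A$ is non-zero. Since $B_tI_0B_t^*\subseteq I_0$ for all $t$, the expectation $E$ maps the ideal of $C^*_{\red}(\B)$ generated by $I_0$ into $I_0$. So (1) forces $I_0=A$. As $AB_t$ is dense in $B_t$, we get $I=F_{\RR}(\B)$.
\end{proof}

In this way each $C^*$-algebraic simplicity theorem gives a Banach algebraic one. We record some instances.

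\begin{cor}
Let $X$ be a compact minimal $G$-space and let $p\in(1,\infty)$.
\begin{enumerate}
\item If $G$ is $C^*$-simple, then $F^p_{\red}(\alpha,u)$ is simple for every twist $u$.
\item If $G$ is countable and some stabiliser $G_x$ is $C^*$-simple, then $F^p_{\red}(\alpha,1)$ is simple.
\end{enumerate}
Moreover, for a twisted action of an amenable group $G$ on any $C^*$-algebra $A$, simplicity of the $C^*$-crossed product implies simplicity of the twisted convolution algebra $\ell^1(G,A)$ and of all other reduced crossed products.
\end{cor}
\begin{proof}
The reduced $C^*$-algebra is simple in (1) by Bryder--Kennedy \cite{BryderKennedy}, and in (2) by Bray--Kennedy \cite{BrayKennedy}. Apply Theorem \ref{thm:simple} together with Examples \ref{ex:amenable} and \ref{ex:holder}.
\end{proof}

Finally we consider non-minimal twisted actions on $C_0(X)$. For an open invariant $U\subseteq X$, let $I_U$ be the closure of $C_c(G,C_0(U))$ in $F_{\RR}(\alpha,u)$. It is an ideal with $I_U\cap C_0(X)=C_0(U)$. The crossed product is \emph{residually reduced} if $I_U=\{b:E_t(b)\in C_0(U)\text{ for all }t\in G\}$ for every such $U$, see \cite[Lemma 6.9]{BK}. We say that $C_0(X)$ \emph{separates ideals} if each ideal is determined by its intersection with $C_0(X)$. The next lemma is an application of Fej\'er summation. It settles a point left open in \cite[Remark 6.14]{BK}.

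\begin{lem}\label{lem:fejer}
If the action is amenable, then $F^P_{\red}(\alpha,u)$ is residually reduced for every non-empty $P\subseteq[1,\infty]$.
\end{lem}
\begin{proof}
By amenability there are finitely supported $f_i:G\to C_c(X)^+$ such that $\sum_rf_i(r)\to1$ and $\sum_r|\alpha_s(f_i(r))-f_i(sr)|\to0$ uniformly on compact sets, for each $s\in G$. After dividing by $\max\{1,\sum_rf_i(r)\}$ we may assume that $\sum_rf_i(r)\leq1$. The functions
$$
m_i(s):=\sum_rf_i(r)^{1/2}\alpha_s(f_i(s^{-1}r))^{1/2}
$$
take values in $[0,1]$, vanish for all but finitely many $s$, and tend to $1$ uniformly on compact sets. Put $(M_ib)(s)=m_i(s)b(s)$. The matrix of $\Lambda_{p,x}(M_ib)$ is obtained by multiplying the $(t,t')$ entry of $\Lambda_{p,x}(b)$ by $\langle\xi_{t'},\xi_t\rangle$, where $\xi_t(r)=f_i(tr)(tx)^{1/2}$ lies in the unit ball of $\ell^2(G)$. So $\Lambda_{p,x}(M_ib)$ factors through $\Lambda_{p,x}(b)\otimes1$ by contractions. Hence $\|\Lambda_{p,x}(M_ib)\|\leq\|\Lambda_{p,x}(b)\|$, by the Marcinkiewicz--Zygmund theorem for $p<\infty$ and by comparing row sums for $p=\infty$.

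The $M_i$ thus extend to contractions of $F^P_{\red}(\alpha,u)$, and they converge pointwise to the identity. If $E_t(b)\in C_0(U)$ for all $t$, then $M_ib\in C_c(G,C_0(U))$, so $b\in I_U$.
\end{proof}

\begin{thm}[Separation of ideals]\label{thm:lattice}
Suppose that $C_0(X)$ separates ideals in $C^*_{\red}(\alpha,u)$. Let $F_{\RR}(\alpha,u)$ be residually reduced, and assume that its norm satisfies \eqref{eq:holder} or that all stabilisers are amenable. Then $U\mapsto I_U$ is an isomorphism from the lattice of open invariant subsets of $X$ onto the lattice of ideals in $F_{\RR}(\alpha,u)$. If the action is amenable, this applies to $F(\alpha,u)$ and to $F^P_{\red}(\alpha,u)$ for every non-empty $P\subseteq[1,\infty]$.
\end{thm}
\begin{proof}
Let $I$ be an ideal. Then $I\cap C_0(X)=C_0(U)$ for an open invariant $U$, and $I_U\subseteq I$. Let $(\alpha^Y,u^Y)$ be the restriction of the twisted action to $Y:=X\setminus U$. The quotient map by $I$ induces a representation $\psi$ of $F(\alpha^Y,u^Y)$ that is injective on $C_0(Y)$. At each point of $Y$ its local seminorm is dominated by that of $F_{\RR}(\alpha,u)$, so $\psi$ is tempered.

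If an ideal $J$ in $C^*_{\red}(\alpha^Y,u^Y)$ has zero intersection with $C_0(Y)$, then the preimages of $J$ and of $\{0\}$ in $C^*_{\red}(\alpha,u)$ both meet $C_0(X)$ in $C_0(U)$. So they are equal, and $J=\{0\}$. Theorem \ref{thm:main} therefore applies to $\psi$, and gives $\|E_t(b)|_Y\|\leq\|b+I\|$ for all $b\in F_{\RR}(\alpha,u)$ and $t\in G$. Thus $E_t(I)\subseteq C_0(U)$ for all $t$, and $I=I_U$ because the crossed product is residually reduced.

For the last assertion, note that amenable actions have amenable stabilisers and that $F(\alpha,u)$ is always residually reduced, and use Lemma \ref{lem:fejer}.
\end{proof}

\begin{thebibliography}{BKKO17}

\bibitem[AAP86]{AAP} C. A. Akemann, J. Anderson, G. K. Pedersen, \emph{Excising states of $C^*$-algebras}, Canad. J. Math. \textbf{38} (1986), 1239--1260.

\bibitem[AS94]{AS} R. J. Archbold, J. S. Spielberg, \emph{Topologically free actions and ideals in discrete $C^*$-dynamical systems}, Proc. Edinburgh Math. Soc. (2) \textbf{37} (1994), 119--124.

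\bibitem[AR23]{AR} A. Austad, S. Raum, \emph{Detecting ideals in reduced crossed product $C^*$-algebras of topological dynamical systems}, arXiv:2301.01027.

\bibitem[BK23]{BK} K. Bardadyn, B. Kwa\'sniewski, \emph{Topologically free actions and ideals in twisted Banach algebra crossed products}, arXiv:2307.01685.

\bibitem[BKM24]{BKM} K. Bardadyn, B. Kwa\'sniewski, A. McKee, \emph{Banach algebras associated to twisted \'etale groupoids: simplicity and pure infiniteness}, arXiv:2406.05717.

\bibitem[Bar26]{Bartholdi} L. Bartholdi, \emph{Amenability of Lie, group and Hopf algebras}, arXiv:2609.10373.

\bibitem[Bon54]{Bonsall} F. F. Bonsall, \emph{A minimal property of the norm in some Banach algebras}, J. London Math. Soc. \textbf{29} (1954), 156--164.

\bibitem[BraK26]{BrayKennedy} T. Bray, M. Kennedy, \emph{Simplicity of reduced crossed products}, arXiv:2608.17025.

\bibitem[BKKO17]{BKKO} E. Breuillard, M. Kalantar, M. Kennedy, N. Ozawa, \emph{$C^*$-simplicity and the unique trace property for discrete groups}, Publ. Math. Inst. Hautes \'Etudes Sci. \textbf{126} (2017), 35--71.

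\bibitem[BryK16]{BryderKennedy} R. S. Bryder, M. Kennedy, \emph{Reduced twisted crossed products over $C^*$-simple groups}, arXiv:1602.01533.

\bibitem[CW26]{CW} M. Carter, J. T. White, \emph{Non-Wiener groups with a Gelfand pair}, arXiv:2602.20364.

\bibitem[CN22]{CN} J. Christensen, S. Neshveyev, \emph{(Non)exotic completions of the group algebras of isotropy groups}, Int. Math. Res. Not. IMRN (2022).

\bibitem[Exe17]{Exel} R. Exel, \emph{Partial dynamical systems, Fell bundles and applications}, Math. Surveys Monogr. 224, Amer. Math. Soc., 2017.

\bibitem[Haa15]{Haagerup} U. Haagerup, \emph{A new look at $C^*$-simplicity and the unique trace property of a group}, arXiv:1509.05880.

\bibitem[HP15]{HP} S. Hejazian, S. Pooya, \emph{Simple reduced $L^p$-operator crossed products with unique trace}, J. Operator Theory \textbf{74} (2015), 133--147.

\bibitem[Her71]{Herz} C. Herz, \emph{The theory of $p$-spaces with an application to convolution operators}, Trans. Amer. Math. Soc. \textbf{154} (1971), 69--82.

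\bibitem[Joh48]{John} F. John, \emph{Extremum problems with inequalities as subsidiary conditions}, in: Studies and Essays Presented to R. Courant, Interscience, 1948, 187--204.

\bibitem[KK17]{KK} M. Kalantar, M. Kennedy, \emph{Boundaries of reduced $C^*$-algebras of discrete groups}, J. Reine Angew. Math. \textbf{727} (2017), 247--267.

\bibitem[KT90]{KT} S. Kawamura, J. Tomiyama, \emph{Properties of topological dynamical systems and corresponding $C^*$-algebras}, Tokyo J. Math. \textbf{13} (1990), 251--257.

\bibitem[Lax54]{Lax} P. D. Lax, \emph{Symmetrizable linear transformations}, Comm. Pure Appl. Math. \textbf{7} (1954), 633--647.

\bibitem[MZ39]{MZ} J. Marcinkiewicz, A. Zygmund, \emph{Quelques in\'egalit\'es pour les op\'erations lin\'eaires}, Fund. Math. \textbf{32} (1939), 115--121.

\bibitem[Phi19]{Phillips} N. C. Phillips, \emph{Simplicity of reduced group Banach algebras}, arXiv:1909.11278.

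\bibitem[Pow75]{Powers} R. T. Powers, \emph{Simplicity of the $C^*$-algebra associated with the free group on two generators}, Duke Math. J. \textbf{42} (1975), 151--156.

\bibitem[PS70]{PS} R. T. Powers, E. St\o rmer, \emph{Free states of the canonical anticommutation relations}, Comm. Math. Phys. \textbf{16} (1970), 1--33.

\bibitem[ZM68]{ZM} G. Zeller-Meier, \emph{Produits crois\'es d'une $C^*$-alg\`ebre par un groupe d'automorphismes}, J. Math. Pures Appl. \textbf{47} (1968), 101--239.

\end{thebibliography}
\end{document}
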